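# A short proof of the FlipHash theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Masson and Lee proved that their range-hashing algorithm FlipHash is monotone, is $O(\epsilon+2^{-k})$-regular under $(\epsilon,k)$-wise independent hashing, and takes constant expected time. We give a short, self-contained proof for the same algorithm under the same hypotheses, with explicit constants. One auxiliary variable turns both of FlipHash's routines into a single rule: take the first entry below $n$ in a list, and apply a map that preserves the uniform distribution. This removes the original proof's joint-independence lemma, its analysis of each return statement, and its monotonicity case analysis.

## 1. The algorithm and the theorem

Write $[n]=\{0,\dots,n-1\}$, let $\oplus$ be bitwise XOR, and number bits from $0$. Fix integers $q\ge1$ and $m\ge0$. FlipHash [1] uses a hash family $\{h_x:\Sigma\to[2^q]\}$ indexed by keys $x$, and an injective map $\sigma:[q]\times[m+1]\to\Sigma$. It sees the key only through the *table*

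$$H_{b,i}=h_x(\sigma(b,i)),\qquad 0\le b<q,\quad 0\le i\le m.$$

We suppress $x$ from the notation. Reading a cell costs one hash evaluation, and a random key gives a random table.

The table is **$(\epsilon,k)$-wise independent**, for $0\le\epsilon<1$, if any $t\le k$ distinct cells take any prescribed values with probability between $(1-\epsilon)2^{-qt}$ and $(1+\epsilon)2^{-qt}$. This is the hypothesis of [1], which states it for $t=k$ and notes that smaller $t$ follow. The table is **ideal** if all its bits are independent and uniform.

FlipHash has two routines. The first, called $\tilde f$ in [1], computes $g(2^r)\in[2^r]$ for $0\le r\le q$.

```
g(2^r):  a ← H[0,0] mod 2^r
         j ← position of the leading 1 of a   (j ← 0 if a = 0)
         return a ⊕ (H[j,0] mod 2^j)
```

The second computes the bucket $f(n)\in[n]$. We have $f(1)=0$. For $2\le n\le2^q$, let $M=2^b$ satisfy $M<n\le2M$.

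```
f(n):    d ← g(2M);  if d < n, return d
         for i = 1, ..., m:
             e_i ← H[b,i] mod 2M
             if e_i < M, return g(M)
             if e_i < n, return e_i
         return g(M)
```

Note that $f=g$ at powers of two.

**Theorem** (Masson and Lee, here with explicit constants).

**(a) Monotonicity.** For every table and all $1\le n<n'\le2^q$, if $f(n')<n$ then $f(n')=f(n)$.

**(b) Regularity.** Suppose the table is $(\epsilon,k)$-wise independent, $k\ge3$, and $m=k-3$. Then for all $1\le n\le2^q$ and $z\in[n]$,

$$\bigl|\,n\Pr[f(n)=z]-1\,\bigr|\;\le\;\epsilon+(1+\epsilon)2^{-(m+1)}\;\le\;\epsilon+8\cdot2^{-k}.$$

**(c) Time.** Computing $f(n)$ takes at most $m+4$ hash evaluations. If the table is $(\epsilon,k)$-wise independent and $m\le k$, it takes at most $6+2\epsilon$ in expectation.

These are Theorems 2.4, 2.5 and 2.6 of [1]. As there, word operations and $\sigma$ take constant time. If a hash evaluation costs $c$, part (c) gives time $O(c)$ on average and $O((m+1)c)$ at worst.

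## 2. Previous proofs and what is new

The only earlier proof of this theorem that I know is the original [1].

- Its monotonicity proof treats $g$ first, and then treats $f$ in eight cases nested four deep.
- Its regularity proof rests on Lemma 2.2 of [1], a product formula for the values of $g$ at several scales together with further hash values. That lemma is proved by counting the solutions of a system of XOR equations, with a correction for cells that coincide.
- The probabilities of the four return statements are then computed separately and summed.

Three related algorithms have analyses that treat their pseudorandom values as ideal.

- Leu's earlier power consistent hash [2] already tries size $2M$, resamples, and falls back to size $M$. It is analysed through separate distribution and consistency properties of two subroutines.
- Ertl's JumpBackHash [3] is derived from the record minima of a random sequence, through a chain of statistically equivalent samplers.
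- BinomialHash [4] treats all its candidates alike in one capped loop. Its authors observe that the imbalance comes from the final fallback.

To my knowledge, none of these analyses covers FlipHash or limited independence.

**What is new** is the description (1)–(2) of FlipHash below, and the proof it yields. The difficulty in [1] is that $g(M)$ and $g(2M)$ are dependent: on an ideal table they are equal half the time. We work instead with $e_0$, the result of applying the top-level flip *whether or not the algorithm applies it*. On an ideal table, $e_0$ is independent of $g(M)$ and behaves like one more round of the loop. No joint distribution has to be counted, and the same argument handles $f$ and $g$.

The other ingredients are standard, and we prove what we use. They are rejection sampling, monotonicity by taking the first available entry of a fixed list (as in Karger et al. [5]), and the folklore fact that $k$-wise independence fools procedures making $k$ adaptive queries. The device of ending the list with $0$ appears in [1].

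## 3. The proof

### Step 1. One rule for both routines

Fix $M=2^b$ with $0\le b<q$. Alongside $e_i=H_{b,i}\bmod 2M$ for $1\le i\le m$, define

$$e_0=(H_{0,0}\bmod 2M)\oplus(H_{b,0}\bmod M),
\qquad
\varphi(y)=\begin{cases}y&\text{if }y\ge M,\\ g(M)&\text{if }y<M.\end{cases}$$

If bit $b$ of $H_{0,0}$ is $1$, then $g(2M)$ uses $j=b$ and returns $e_0$, which is at least $M$. Otherwise $e_0<M$, and $g(2M)=g(M)$ because both start from the same $a$. Hence

$$g(2M)=\varphi(e_0).\tag{1}$$

Let $M<n\le2M$. Then $\varphi(y)<n$ exactly when $y<n$. So the first line of $f(n)$ says "if $e_0<n$, return $\varphi(e_0)$". Round $i$ of the loop says "if $e_i<n$, return $\varphi(e_i)$". The last line returns $\varphi(0)$. Therefore

$$f(n)=\varphi(y_n),\quad\text{where $y_n$ is the first entry below $n$ in the list }e_0,e_1,\dots,e_m,0.\tag{2}$$

This also holds for $n=M$, where both sides equal $g(M)$. Thus the same list and the same map $\varphi$ serve the whole range $M\le n\le2M$.

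### Step 2. Monotonicity

Given $1\le n<2^q$, choose $M$ with $M\le n<2M$, so that (2) applies to both $n$ and $n+1$. The first entry below $n+1$ is either $n$ or the first entry below $n$. Since $\varphi(n)=n$,

$$f(n+1)\in\{n,\,f(n)\}.$$

So as the size grows from $n$ to $n'$, every change of $f$ is to a value at least $n$. If $f(n')<n$, there was no change. This proves (a).

### Step 3. The distribution on an ideal table

In this step the table is ideal.

*The variables $e_0,\dots,e_m$ are uniform on $[2M]$, and $g(M),e_0,\dots,e_m$ are mutually independent.* To see this, fix the lowest $b$ bits of $H_{0,0}$ and the cells $H_{j,0}$ with $0<j<b$. This determines $g(M)$. The top bit of $e_0$ is bit $b$ of $H_{0,0}$. Its other $b$ bits (none if $b=0$) are bits of $H_{b,0}$ XORed with fixed bits. The bits of $e_1,\dots,e_m$ come from $H_{b,1},\dots,H_{b,m}$. So every bit of every $e_i$ has its own unfixed table bit, which proves the claim.

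Suppose that $g(M)$ is uniform on $[M]$, as it is for $M=1$. Then:

> $(*)$ If $M\le n\le 2M$ and $Y$ is uniform on $[n]$ and independent of $g(M)$, then $\varphi(Y)$ is uniform on $[n]$.

Indeed, when $Y<M$ the map $\varphi$ replaces one uniform element of $[M]$ by another, and otherwise it does nothing. By (1) and $(*)$ with $Y=e_0$, the value $g(2M)$ is uniform on $[2M]$. By induction, $g(M)$ is uniform and $(*)$ holds at every scale.

Now let $M<n\le2M$. All of $e_0,\dots,e_m$ are at least $n$ with probability

$$\delta=\Bigl(1-\frac{n}{2M}\Bigr)^{m+1}\le2^{-(m+1)}.$$

Conditioned on this event, $f(n)=g(M)$ is uniform on $[M]$. Conditioned on its complement, $y_n$ is uniform on $[n]$ by symmetry and is independent of $g(M)$, so $f(n)$ is uniform on $[n]$ by $(*)$. Hence, for $z\in[n]$,

$$\Pr\nolimits_{\rm ideal}[f(n)=z]=\frac{1-\delta}{n}+\frac{\delta}{M}\,\mathbf 1[z<M].\tag{3}$$

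Since $1/M\le2/n$, this lies between $(1-\delta)/n$ and $(1+\delta)/n$.

### Step 4. Limited independence

**Lemma.** Suppose a deterministic procedure always reads at most $k$ distinct cells, possibly chosen adaptively. If an output has probability $p$ on an ideal table, then it has probability between $(1-\epsilon)p$ and $(1+\epsilon)p$ on an $(\epsilon,k)$-wise independent table.

*Proof.* The transcript of a run lists the distinct cells read and the values seen. A possible transcript with $t\le k$ cells occurs exactly when those cells hold those values. Its probability is therefore $2^{-qt}$ on the ideal table, and within a factor $1\pm\epsilon$ of that on the other. Sum over the transcripts that give the output. ∎

*Proof of (b).* The case $n=1$ is trivial. Otherwise $f(n)$ reads $H_{0,0}$, at most one further cell in each of at most two calls to $g$, and at most $m$ cells in the loop. That is at most $m+3=k$ cells. By the lemma and (3),

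$$(1-\epsilon)(1-\delta)\le n\Pr[f(n)=z]\le(1+\epsilon)(1+\delta).$$

Since $\delta\le2^{-(m+1)}=4\cdot2^{-k}$, this gives (b).

*Proof of (c).* The calls to $g$ use at most four evaluations in total, and each of the at most $m$ rounds uses one. Round $i$ is reached only if $e_1,\dots,e_{i-1}$ are all at least $M$. This event depends on $i-1\le k$ cells and has ideal probability $2^{-(i-1)}$. By the lemma, the expected number of evaluations is at most

$$4+(1+\epsilon)\sum_{i=1}^m2^{-(i-1)}\le6+2\epsilon.$$

This completes the proof of the theorem. ∎

## 4. Remarks

**The power-of-two results.** The separate statements about $g$ in [1] (Theorem 2.1 and Corollary 2.3) also follow. Monotonicity of $g$ is a special case of (a). Since $g$ reads at most two cells and is uniform on an ideal table, the lemma makes it $\epsilon$-regular under $(\epsilon,2)$-wise independence.

**Sharpness.** On an ideal table with $n=M+1$ and $z=M$, formula (3) gives relative error exactly $\bigl(\tfrac12-\tfrac1{2M}\bigr)^{m+1}$. So at $\epsilon=0$, the bound $2^{-(m+1)}$ in (b) is the best that holds for all $q$.

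**Where the flip is used.** The XOR with $H_{b,0}$ is what makes $e_0$ independent of $g(M)$ in Step 3, and (b) fails without it. If $g$ simply returned $a$, then $f(3)=0$ would hold exactly when $H_{0,0}\equiv0\pmod4$. On an ideal table this has probability $1/4$ for every $m$.

## References

1. C. Masson and H. K. Lee. *FlipHash: A Constant-Time Consistent Range-Hashing Algorithm.* arXiv:2402.17549, 2024.
2. E. Leu. *Fast Consistent Hashing in Constant Time.* arXiv:2307.12448, 2023.
3. O. Ertl. *JumpBackHash: Say Goodbye to the Modulo Operation to Distribute Keys Uniformly to Buckets.* Software: Practice and Experience, 2024. arXiv:2403.18682.
4. M. Coluzzi, A. Brocco, A. Antonucci and T. Leidi. *BinomialHash: A Constant Time, Minimal Memory Consistent Hashing Algorithm.* arXiv:2406.19836, 2024.
5. D. Karger, E. Lehman, T. Leighton, R. Panigrahy, M. Levine and D. Lewin. *Consistent Hashing and Random Trees: Distributed Caching Protocols for Relieving Hot Spots on the World Wide Web.* STOC 1997, 654–663.
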